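\documentclass[preprint,11pt,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{result}{Result}

\begin{document}

\title{What the shadow of a rotating regular black hole determines about its ergosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A one-to-one correspondence between ergosphere and shadow has been reported for the rotating Dymnikova black hole. We find the exact form and the limits of such a correspondence for Kerr-like black holes with an arbitrary mass function. At given spin and inclination, a Legendre transform of the shadow bounds the ergosurface from inside, and gives it exactly wherever it meets the visible photon shell. Every non-extremal black hole has a polar cap which the shadow does not fix. The weak and strong energy conditions do not remove this freedom: each subextremal Kerr black hole shares all its shadows with an extremal black hole obeying both conditions outside its horizon. Under the dominant energy condition, the shadow of a non-extremal black hole fixes its ergosurface if and only if the metric is Kerr. For shadows at least as tall as that of the extremal Kerr-Newman black hole, we obtain the exact range of compatible ergosurfaces and optimal bounds from the height alone. One further bound needs neither spin nor inclination. In the Dymnikova family the shadow shrinks as the ergoregion grows, and its deviation from Kerr controls that of the ergosurface only through a fractional power.
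\end{abstract}

\maketitle

\section{Introduction}

The singularity theorems \cite{Penrose} suggest that classical general relativity is incomplete inside black holes. Regular black holes model the missing physics by a core of finite curvature \cite{Bardeen68,Dymnikova,Hayward}. Their rotating versions are usually of G\"urses-G\"ursey form \cite{GG}, in which the mass of the Kerr metric becomes a function of the radius \cite{BambiModesto,NevesSaa,Ghosh15,Maeda}. Rotation produces an ergosphere, from which energy can be extracted \cite{PenroseFloyd}. The ergosphere is not imaged directly, whereas the shadow is constrained by the Event Horizon Telescope \cite{EHT}. It is therefore natural to ask what the second says about the first.

Ghosh, Amir and Maharaj \cite{GAM} plotted both for the rotating Dymnikova metric, which has one parameter $b$ besides mass and spin. They reported that both grow with $b$, and that ergosphere and shadow are in one-to-one correspondence. They did not give a map between the two, or go beyond this family.

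Several related facts are known. The shadow for a general mass function is available in parametric form \cite{Tsukamoto,Shaikh}. Pugliese and Stuchl\'ik \cite{PS} identified the parts of the Kerr shadow formed by photon orbits in the ergoregion. Wong and Mummery \cite{WM} showed that rays with a given turning radius lie on a conic in the sky, and that in Kerr this conic is a parabola when the radius is that of the ergosurface at the observer's latitude. The same conics are our starting point. It is also known that shadows can be insensitive to the geometry near the horizon \cite{CHR}, and that different black holes can cast identical shadows \cite{Lima}. Energy conditions give bounds on the shadow and horizon in spherical symmetry \cite{YangLu,Hod26,Vertogradov,Walia}, and rotating versions have been checked on particular solutions \cite{FengLu}. Our use of the dominant energy condition follows the idea of the no-short-hair theorems \cite{NQS,Hod11}: suitable matter near the horizon must extend to the photon orbits.

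Here we solve the inverse problem for the ergosurface with the mass function left arbitrary. We give an explicit reconstruction formula and find exactly where it is valid (Result~\ref{R1}). We show that the weak and strong energy conditions do not help where it fails (Result~\ref{R2}). We then determine the freedom left by the dominant energy condition (Results~\ref{R3}--\ref{R5}). To our knowledge these statements are new. Result~\ref{R6} proves the correspondence of Ref.~\cite{GAM} within the Dymnikova family, and corrects its direction.

The metrics are introduced in Sec.~\ref{metric}, and their energy conditions in Sec.~\ref{energy}. Section~\ref{shadow} describes the information contained in a shadow. The ergosurface is reconstructed in Sec.~\ref{main}. Section~\ref{dym} treats the Dymnikova black hole, and Sec.~\ref{concl} concludes. We set $G=c=1$ and use the signature $(-,+,+,+)$.

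\section{Rotating regular black holes}
\label{metric}

We consider the line element
\begin{eqnarray}
ds^2&=&-\Big(1-\frac{2mr}{\Sigma}\Big)dt^2-\frac{4amr\sin^2\theta}{\Sigma}\,dt\,d\phi+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2\nonumber\\
&&+\Big(r^2+a^2+\frac{2a^2mr\sin^2\theta}{\Sigma}\Big)\sin^2\theta\,d\phi^2,\label{ds}
\end{eqnarray}
where $a>0$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2rm(r)$. The mass function tends to $M>0$ at infinity and has a locally Lipschitz derivative. The curvature may thus have finite jumps, but there are no thin shells. Inequalities involving $m''$ are meant almost everywhere.

We assume that $\Delta$ has a largest zero $r_+>0$, the event horizon, and call the black hole non-extremal if $\Delta'(r_+)>0$. Only the exterior $r\ge r_+$ enters below. The function $m$ can be continued to a core with $m=O(r^3)$ without affecting any result.

Since $g_{tt}=-(\Delta-a^2\sin^2\theta)/\Sigma$, the ergosphere adjoining the horizon ends at the smallest root $r_e(\theta)\ge r_+$ of
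\begin{equation}
\Delta(r_e)=a^2\sin^2\theta,\qquad 0\le\theta\le\pi/2 .\label{ergo}
\end{equation}
We call $r=r_e(\theta)$ the ergosurface. Note that $r_e(\theta)\to r_e(0)=r_+$ as $\theta\to0$. To compare with Kerr we write
\begin{equation}
\Delta_M=r^2-2Mr+a^2,\qquad q=\Delta-\Delta_M=2r(M-m).
\end{equation}
The Kerr-Newman metric has constant $q=Q^2$.

\section{Energy conditions}
\label{energy}

It is convenient to use the function
\begin{equation}
\mu=2r^2m'=r^2-a^2+\Delta-r\Delta',\qquad \mu'=r(2-\Delta'').\label{mu}
\end{equation}
The stress-energy tensor of \eqref{ds} is diagonal in the Carter frame, with \cite{GG,Maeda}
\begin{equation}
8\pi\rho=-8\pi P_1=\frac{\mu}{\Sigma^2},\qquad 8\pi P_2=8\pi P_3=\frac{\mu}{\Sigma^2}-\frac{\mu'}{2r\Sigma}.
\end{equation}
Imposing the weak, strong and dominant energy conditions (WEC, SEC, DEC) at all angles gives
\begin{eqnarray}
\text{WEC:}&\quad&\mu\ge0,\quad \mu'\le 4r\mu/(r^2+a^2),\nonumber\\
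\text{WEC and SEC:}&&\mu\ge0,\quad \mu'\le 2r\mu/(r^2+a^2),\label{ec}\\
\text{DEC:}&&\mu\ge0,\quad 0\le\mu'\le 4r\mu/(r^2+a^2).\nonumber
\end{eqnarray}
These conditions are linear in $m$, and we impose them only in the exterior.

Under the WEC the mass function is nondecreasing, so that
\begin{equation}
a\le\frac{r_+^2+a^2}{2r_+}=m(r_+)\le m(r)\le M.\label{mrange}
\end{equation}
In particular $r_+<2M$, and the ergoregion lies in $r\le2M$.

Under the DEC, $\mu$ is nondecreasing and $\mu/(r^2+a^2)^2$ is nonincreasing. Hence, if $\mu$ vanishes at one radius, it vanishes everywhere and the metric is Kerr. Moreover $q\ge0$ is concave on a half-line, and therefore nondecreasing. We thus have
\begin{equation}
q'\ge0,\qquad (q/r)'\le0,\qquad \Delta'\ge2(r-M),\qquad \Delta''\le2 .\label{dec}
\end{equation}

An example is the model $m=Me^{-k/r}$ with $k>0$ \cite{Ghosh15}, for which $\mu=2km$. At the horizon, \eqref{mu} gives $\mu\le r_+^2-a^2$, so $r_+\ge a$ and $k\le r_+$. Then $\mu'/\mu=k/r^2\le4r/(r^2+a^2)$, and the DEC holds in the whole exterior.

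\section{Black hole shadow}
\label{shadow}

\subsection{Polar form}

We take light to follow the null geodesics of \eqref{ds}. With the usual impact parameters $\xi$ and $\eta$, the radial potential is \cite{Carter,Tsukamoto}
\begin{equation}
\mathcal R=(r^2+a^2-a\xi)^2-\Delta\,[\eta+(\xi-a)^2].
\end{equation}
Let a distant observer have inclination $0<\theta_0\le\pi/2$, and put
\begin{equation}
s=\sin\theta_0,\qquad S(r)=r^2+a^2\cos^2\theta_0 .
\end{equation}
The celestial coordinates are $\alpha=-\xi/s$ and $\beta^2=\eta+a^2\cos^2\theta_0-\xi^2\cot^2\theta_0$ \cite{Bardeen73}. In the polar coordinates defined by $\alpha+as=\ell\cos\psi$ and $\beta=\ell\sin\psi$, one finds
\begin{equation}
\eta+(\xi-a)^2=\ell^2,\qquad r^2+a^2-a\xi=S+as\,\ell\cos\psi .
\end{equation}

The shadow $\mathcal S$ is the closure of the set of rays with $\mathcal R>0$ for all $r>r_+$. For such a ray $r^2+a^2-a\xi$ cannot vanish outside the horizon, so it is positive there. The shadow is therefore given by
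\begin{equation}
\ell\sqrt{\Delta(r)}\le r^2+a^2-a\xi\qquad\text{for all }r\ge r_+ .\label{cap}
\end{equation}
Indeed, \eqref{cap} becomes strict when $\ell$ is reduced at fixed $\psi$. The edge of the shadow is then $\ell=1/G(\cos\psi)$, where
\begin{equation}
G(u)=\max_{r\ge r_+}F(r,u),\qquad F(r,u)=\frac{\sqrt{\Delta(r)}-asu}{S(r)},\qquad -1\le u\le1.\label{G}
\end{equation}
Each $r$ contributes one of the conics of Ref.~\cite{WM}. Since $F$ is positive for large $r$ and tends to zero, $G$ is positive and the maximizing radii are bounded. As a maximum of affine functions, $G$ is convex. The prograde edge is $u=-1$, and we write $\ell_p=1/G(-1)$.

\subsection{The visible photon shell}

We now identify all metrics with a given shadow, regarding $a$, $\theta_0$ and the origin of the sky coordinates as known. At a point $u$ where $G$ is differentiable, a maximizer in \eqref{G} satisfies
\begin{equation}
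G'(u)=-as/S(r).\label{Gp}
\end{equation}
This fixes a unique radius $r(u)$, which is nondecreasing in $u$. We call the closure $\mathcal V$ of the set of these radii the visible shell. We also define
\begin{equation}
L(r)=\min_{-1\le u\le1}\big[S(r)G(u)+asu\big].
\end{equation}
The function $L$ is strictly increasing and locally Lipschitz. Both $\mathcal V$ and $L$ are computed from the shadow alone. By \eqref{G},
\begin{equation}
\sqrt\Delta\le L\quad\text{in the exterior},\qquad \sqrt\Delta=L\quad\text{on }\mathcal V.\label{fibre}
\end{equation}

Conversely, let a second metric with the same $a$ contain $\mathcal V$ in its exterior and satisfy \eqref{fibre}. The inequality shows that its function $\tilde G$ is at most $G$. The equality shows that $\tilde G\ge G$ at the points of differentiability, and hence everywhere. Thus \eqref{fibre} is necessary and sufficient for casting the given shadow.

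Let $r_1=\min\mathcal V$ and $L_1=L(r_1)$. By continuity, $r_1$ maximizes $F(\cdot,-1)$ and obeys \eqref{Gp} with the one-sided derivative at $u=-1$. Since $G(u)\le G(-1)$, the term $u=-1$, which is minimal at $r_1$, remains minimal for smaller $r$:
\begin{equation}
L(r)=S(r)/\ell_p-as\qquad(r\le r_1).\label{Lin}
\end{equation}
The radius of curvature $R_p$ of the shadow at its prograde edge satisfies $1/R_p=G(-1)+G'(-1)=L_1/S(r_1)$. Together with $1/\ell_p=(L_1+as)/S(r_1)$, this gives
\begin{equation}
\sigma_*\equiv\frac{L_1}{a}=\frac{s\,\ell_p}{R_p-\ell_p}.\label{sigma}
\end{equation}

\subsection{Height of the shadow}

Let $H=\max_{\mathcal S}\beta$ be the half-height, which does not depend on the position of the shadow in the sky. Define
\begin{equation}
\Delta_H=S^2/H^2+a^2s^2 .
\end{equation}
At a highest point, with $\alpha+as=X$, condition \eqref{cap} and the Cauchy-Schwarz inequality give
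\begin{equation}
\sqrt\Delta\le\frac{S+asX}{\sqrt{X^2+H^2}}\le\sqrt{\Delta_H}\qquad(r\ge r_+).\label{height}
\end{equation}

If $\sqrt\Delta$ is a concave function of $r^2$, then $\Delta$ touches $\Delta_H$ at some $r_0>r_+$. To see this, let $h^{-2}$ be the maximum of $(\Delta-a^2s^2)/S^2$, attained at $r_0>r_+$. Then $h\ge H$ by \eqref{height}. For $X=ash^2/S(r_0)$, the function $(S+asX)/\sqrt{X^2+h^2}$ is affine in $r^2$ and tangent to $\sqrt{S^2/h^2+a^2s^2}$ at $r_0$. It is therefore tangent to $\sqrt\Delta$ there, and by concavity lies above it. So the point with coordinates $(X,h)$ belongs to the shadow, and $h=H$. This also shows that $r_0$ is a maximizer in \eqref{G} for that point.

\section{Ergosphere from the shadow}
\label{main}

\subsection{The correspondence}

We first make no assumption on the matter. Evaluating \eqref{cap} on the ergosurface \eqref{ergo} gives
\begin{equation}
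r_e(\theta)^2+a^2\ \ge\ a\,\max_{\mathcal S}\big(\xi+\ell\sin\theta\big).\label{dual}
\end{equation}
Equality holds precisely when $L(r_e)=a\sin\theta$.

Suppose that $r_e(\theta)\in\mathcal V$. Then equality holds, by \eqref{fibre}. Any other metric with this shadow has $\sqrt{\tilde\Delta}\le L<a\sin\theta$ at exterior radii below $r_e$, and $\sqrt{\tilde\Delta}=a\sin\theta$ at $r_e$. It therefore has the same $r_e(\theta)$.

Suppose instead that $\theta>0$ and $r_e(\theta)\notin\mathcal V$. Subtract from $\Delta$ a small smooth bump which is positive at $r_e$ and supported away from $\mathcal V$ and $r_+$. This preserves \eqref{fibre} and the mass. The new function is below $a^2\sin^2\theta$ on all of $[r_+,r_e]$, so the ergosurface has moved outward.

Finally, $r_e(\theta)<r_1$ if and only if $\sin\theta<\sigma_*$, because $\sqrt\Delta<L_1$ below $r_1$ and $\sqrt{\Delta(r_1)}=L_1$. If $L(r_+)=0$, then \eqref{fibre} gives $\Delta=O((r-r_+)^2)$. A non-extremal black hole therefore has $L(r_+)>0$, and hence $r_1>r_+$ and $\sigma_*>0$.

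\begin{result}\label{R1}
Every black hole \eqref{ds} satisfies \eqref{dual}. Among metrics with the same $M$ and $a$, the shadow determines $r_e(\theta)$, for $\theta>0$, if and only if $r_e(\theta)\in\mathcal V$. In that case \eqref{dual} is an equality. The shadow never determines the ergosurface on the polar cap $\sin\theta<\sigma_*$, and this cap is nonempty for every non-extremal black hole.
\end{result}

Where equality holds on an interval of latitudes and $r_e$ is differentiable, \eqref{dual} is a Legendre transform. Its inverse recovers the maximizing ray from the ergosurface:
\begin{equation}
a\ell=\frac{d(r_e^2)}{d(\sin\theta)},\qquad a\xi=r_e^2+a^2-a\ell\sin\theta .\label{inverse}
\end{equation}
Equations \eqref{dual} and \eqref{inverse} are the exact form of the one-to-one correspondence. By \eqref{sigma}, the cap closes only if the prograde edge is flat, $R_p=\infty$.

This happens for the extremal Kerr black hole seen edge-on. There $\mathcal V=[M,4M]$, and the curved part of the edge has $a\xi=M^2+2Mr-r^2$ and $\ell=2r$. Maximizing in \eqref{dual} returns the whole ergosurface, $r_e=M(1+\sin\theta)$.

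\subsection{Weak and strong energy conditions}

One might hope that energy conditions improve \eqref{dual} on the cap. We show that the WEC and SEC do not.

Take a Kerr black hole with $0<a<M$ and horizon $r_+^K$. In this subsection $r_1$, $\ell_p$ and $L$ refer to its edge-on shadow, so that $L=r^2/\ell_p-a$ for $r\le r_1$. Put $\hat r=\sqrt{a\ell_p}$, which is smaller than $r_+^K$ because $L(r_+^K)>0$. Define
\begin{equation}
\hat\Delta=\begin{cases}(r^2-\hat r^2)^2/\ell_p^2,&\hat r\le r\le r_1,\\ \Delta_M,&r\ge r_1.\end{cases}\label{hat}
\end{equation}
The two pieces are tangent at $r_1$, since $r_1$ is an interior maximum of $F(\cdot,-1)$. On the inner piece, \eqref{mu} gives
\begin{equation}
\mu=r^2(\ell_p^2+2a\ell_p-3r^2)/\ell_p^2 .
\end{equation}
By tangency this vanishes at $r_1$. Hence $\ell_p^2+2a\ell_p=3r_1^2$, and $\mu\ge0$. Since $r_1>a$, it also follows that $\ell_p>a$ and $\hat r>a$.

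The condition $\mu'\le2r\mu/(r^2+a^2)$ reduces to $r^4+2a^2r^2\ge a^2r_1^2$. It holds because the left side is increasing and equals $3a^2r_1^2$ at $r=\hat r$. Thus \eqref{hat} is an extremal black hole obeying the WEC and SEC. By linearity, these conditions hold for
\begin{equation}
\Delta_\lambda=(1-\lambda)\Delta_M+\lambda\hat\Delta,\qquad0\le\lambda\le1 .\label{family}
\end{equation}
As $a<\hat r<r_+^K$, we have $\Delta_M\le0$ on $[\hat r,r_+^K]$, and the horizon of $\Delta_\lambda$ lies in this interval. We also have $\Delta_M\le\Delta_\lambda\le\hat\Delta$ for $r\ge\hat r$.

Now consider an arbitrary inclination. The shadow of $\Delta_\lambda$ is contained in the Kerr shadow, since $\Delta_\lambda\ge\Delta_M$. For the reverse inclusion, take a ray in the Kerr shadow. It suffices to show
\begin{equation}
\ell L(r)\le r^2+a^2-a\xi\qquad(\hat r\le r\le r_1).
\end{equation}
Both sides are affine in $r^2$, so we check the endpoints. At $r_1$ this is \eqref{cap} for Kerr. At $\hat r$ it reads $\xi\le\ell_p+a$, which is clear if $\xi\le a$. If $\xi>a$, then $\ell\ge\xi/s-as\ge\xi-a$. The inequality at $r_1$ then gives $(\xi-a)(L_1+a)\le r_1^2$, which is $\xi-a\le\ell_p$.

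\begin{result}\label{R2}
For $0<a<M$, the black holes \eqref{family} obey the WEC and SEC in their exteriors and cast exactly the Kerr shadow at every inclination. The member $\lambda=1$ is extremal. It has $r_e^2=a\ell_p(1+\sin\theta)$ on the whole cap, and so attains the bound \eqref{dual} for the edge-on shadow.
\end{result}

As $a\to0$ we have $\ell_p\to3\sqrt3M$, and the cap covers all latitudes. The ergosurface of \eqref{hat} then shrinks to zero like $\sqrt a$, while that of Kerr tends to $r=2M$.

\subsection{Dominant energy condition}

We now assume the DEC and $r_1>r_+$. Since $r_1$ is an interior maximum of $F(\cdot,-1)$, the function $\sqrt\Delta$ is tangent there to \eqref{Lin}. The shadow therefore gives both $m$ and $\mu$ at $r_1$:
\begin{equation}
m_1=\frac{r_1^2+a^2-L_1^2}{2r_1},\qquad \mu_1=r_1^2-a^2+L_1^2-\frac{4r_1^2L_1}{\ell_p}.
\end{equation}
For $r\le r_1$, the DEC implies
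\begin{equation}
\mu_1\Big(\frac{r^2+a^2}{r_1^2+a^2}\Big)^2\le\mu\le\mu_1 .
\end{equation}
Integrating $m'=\mu/2r^2$ inward from $r_1$, we obtain $\Delta_{\rm out}\le\Delta\le\Delta_{\rm in}$, where
\begin{eqnarray}
\Delta_{\rm in}&=&r^2-2M_1r+a^2+\mu_1,\qquad M_1=m_1+\frac{\mu_1}{2r_1},\label{in}\\
\Delta_{\rm out}&=&r^2-2m_1r+a^2+\frac{\mu_1r}{(r_1^2+a^2)^2}\int_r^{r_1}\frac{(y^2+a^2)^2}{y^2}\,dy .\label{out}
\end{eqnarray}
The first is a Kerr-Newman metric, and the second has constant density along the axis. We extend both by $\Delta$ for $r\ge r_1$, and both then obey the DEC. The function $\Delta_{\rm out}$ has its largest zero in $[r_+,r_1)$ and satisfies \eqref{fibre}. It is thus a black hole with the given shadow.

If $\mu_1=0$, every metric obeying the DEC with this shadow is the Kerr metric of mass $m_1$. If $\mu_1>0$ and the black hole is non-extremal, there are two cases.

In the first case, $\Delta\ne\Delta_{\rm out}$ somewhere on $[r_+,r_1]$. The difference $(\Delta-\Delta_{\rm out})/r$ is nonnegative and nonincreasing, so $\Delta_{\rm out}(r_+)<0$. Then $\Delta_{\rm out}$ has a larger horizon.

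In the second case, $\Delta=\Delta_{\rm out}$ on $[r_+,r_1]$, so $\mu$ is strictly increasing there. Replace $\mu$ by the constant $\mu(r_++\delta)$ below $r_++\delta$, and integrate inward from that radius. This preserves the DEC and raises $\Delta(r_+)$. For small $\delta$ the simple zero moves slightly inward, and \eqref{fibre} persists because $L(r_+)>0$.

In both cases we have a second black hole with the same mass and shadow, whose ergosurface differs near the poles.

\begin{result}\label{R3}
Let a non-extremal black hole \eqref{ds} obey the DEC. Its shadow determines its whole ergosurface, among black holes with the same $M$ and $a$ obeying the DEC, if and only if its exterior is Kerr.
\end{result}

\subsection{The range of compatible ergosurfaces}
\label{range}

We next show that both \eqref{in} and \eqref{out} are realized when the shadow is not too small. Define, from $M$, $a$, $\theta_0$ and $H$,
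\begin{equation}
Q^2=\min_{r\ge2M}(\Delta_H-\Delta_M),\label{Q}
\end{equation}
and let the minimum be attained at $r_*$. By \eqref{dec} and \eqref{height},
\begin{equation}
0\le q(r)\le q(r_*)\le Q^2\qquad(r_+\le r\le r_*).\label{qQ}
\end{equation}
We call the shadow \emph{tall} if $a^2+Q^2\le M^2$. Section~\ref{bounds} shows that this means that $H$ is at least the half-height of the extremal Kerr-Newman shadow with the same $M$, $a$ and $\theta_0$.

A tall shadow implies
\begin{equation}
\Delta(2M)=a^2+q(2M)\le M^2.\label{star}
\end{equation}
We first draw three consequences from \eqref{star} and the DEC alone. They apply in particular to every Kerr or Kerr-Newman black hole.

(i) \emph{We have $r_+\ge M$, and $\Delta$ is increasing in the exterior.} Indeed, $q'\ge0$ gives $\Delta\le(r-M)^2$ on $[r_+,2M]$. So $r=M$ cannot lie outside the horizon, and then $\Delta'\ge2(r-M)>0$ for $r>r_+$.

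(ii) \emph{The function $\sqrt\Delta$ is strictly concave in $r^2$.} The derivative of $\Delta'/(r\sqrt\Delta)$ has the sign of $-W$, where by \eqref{dec}
\begin{equation}
W=r\Delta'^2+2\Delta\Delta'-2r\Delta\Delta''\ge4\big[r(r-M)^2-M\Delta\big].
\end{equation}
For $r_+<r\le2M$ the bracket is positive, since $\Delta\le(r-M)^2$ and $r>M$. For $r\ge2M$ we use $q\le rq(2M)/2M$ and $a^2\le ra^2/2M$, which give $\Delta\le r(r-3M/2)$. The bracket is then at least $r[(r-3M/2)^2+M^2/4]>0$.

It follows that each $u$ has a unique maximizer in \eqref{G}, which depends continuously on $u$. Hence $\mathcal V$ is an interval. It contains the radius $r_0$ where $\Delta$ touches $\Delta_H$.

(iii) \emph{We have $r_0>2M$.} Tangency gives $\Delta'=4r(\Delta-a^2s^2)/S$ at $r_0$. If $r_0\le2M$, then
\begin{equation}
2(r_0-M)\le\Delta'(r_0)<4(r_0-M)^2/r_0 .
\end{equation}
This implies $r_0>2M$, a contradiction.

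For a tall shadow, therefore, $\mathcal V$ contains every radius between $r_1$ and $2M$. So \eqref{dual} is exact at all latitudes outside the cap.

Suppose that the cap is nonempty. We claim that \eqref{in} has a horizon. Let $D=\Delta'^2/4-\Delta$, so that $M_1^2-a^2-\mu_1=D(r_1)$. Since $D'=\Delta'(\Delta''-2)/2\le0$ and $r_1\le r_0$, it suffices to prove $D(r_0)\ge0$.

If $r_0\le r_*$, then \eqref{qQ} gives $\Delta(r_0)\le(r_0-M)^2$, and the claim follows from \eqref{dec}. If $r_0>r_*$, consider
\begin{equation}
D_H=\frac{\Delta_H'^2}{4}-\Delta_H=\frac{S^2}{H^2}\Big(\frac{4r^2}{H^2}-1\Big)-a^2s^2 .
\end{equation}
At $r_*$ we have $\Delta_H'\ge2(r_*-M)$ and $\Delta_H\le(r_*-M)^2$, so $D_H(r_*)\ge0$. This forces $2r_*>H$, and then $D_H$ increases beyond $r_*$. By tangency, $D(r_0)=D_H(r_0)\ge0$.

Thus \eqref{in} is a Kerr-Newman black hole. Its horizon lies below $r_1$, because $\Delta$ and $\Delta'$ are positive at $r_1$. By (ii), its $\sqrt{\Delta_{\rm in}}$ lies below the tangent \eqref{Lin}. So $\Delta_{\rm in}$ satisfies \eqref{fibre} and casts the given shadow.

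The same is true of any convex combination of $\Delta_{\rm in}$ and $\Delta_{\rm out}$. By (i) and \eqref{dec}, all these combinations obey the DEC and increase with $r$ outside the horizon of $\Delta_{\rm in}$. Their ergosurfaces therefore sweep out the region between the two extreme ones.

\begin{result}\label{R4}
Let a black hole obeying the DEC have a tall shadow. For $\sin\theta\ge\sigma_*$, its ergosurface is given by equality in \eqref{dual}. For $\sin\theta<\sigma_*$, the values of $r_e(\theta)$ taken by black holes obeying the DEC, with the same $M$, $a$ and shadow, fill exactly the interval
\begin{equation}
M_1+\sqrt{M_1^2-\mu_1-a^2\cos^2\theta}\ \le\ r_e(\theta)\ \le\ r_{\rm out}(\theta),
\end{equation}
where $r_{\rm out}$ is the ergosurface of \eqref{out}.
\end{result}

\subsection{Bounds from the height alone}
\label{bounds}

Result~\ref{R4} uses the curvature of the shadow edge, which is difficult to measure. We now use only $H$. Assume the DEC and a tall shadow, and define
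\begin{equation}
M_H=\max_{r\ge a}\frac{r^2+a^2-\Delta_H}{2r}.\label{MH}
\end{equation}
Since $\Delta(r_0)=\Delta_H(r_0)$, we have $m(r_0)\le M_H$. By (iii), this gives $m\le M_H$ on $[r_+,2M]$. On the same interval $q\le Q^2$, by \eqref{qQ}. Inserting these bounds in \eqref{ergo}, with $M\le r_e\le 2M$, we find
\begin{equation}
M+\sqrt{M^2-Q^2-a^2\cos^2\theta}\ \le\ r_e(\theta)\ \le\ M_H+\sqrt{M_H^2-a^2\cos^2\theta}.\label{bracket}
\end{equation}

The two sides have a simple meaning. For a Kerr-Newman black hole, \eqref{height} and (iii) show that \eqref{Q} returns its squared charge. The right side of \eqref{Q} strictly decreases with $H$. So the lower bound in \eqref{bracket} is the ergosurface of the Kerr-Newman black hole with the given $M$, $a$ and half-height, and it is attained.

Likewise, for a Kerr black hole \eqref{MH} returns its mass. Here one uses $\Delta_M\le0$ on $[a,r_+]$ in addition to \eqref{height} and (iii). The right side of \eqref{MH} strictly increases with $H$. So the upper bound is the ergosurface of the Kerr black hole with the given $a$ and half-height. Its mass satisfies $a\le M_H\le M$, by \eqref{mrange} and \eqref{height}.

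The upper bound is optimal even at fixed total mass $M$. This is clear if $M_H=M$. Otherwise $M_H>a$, since $M_H=a$ would make $m$ constant on $[r_+,r_0]$, and hence everywhere. For $a<k<M$, consider
\begin{equation}
m=M-(M-k)\frac{I_R(r)}{I_R(a)},\qquad I_R(r)=\int_r^\infty\frac{(y^2+a^2)^2\,dy}{y^2(y^2+a^2+R^2)^2}.
\end{equation}
This obeys the DEC and has total mass $M$. As $R\to\infty$, we have $I_R(a)\ge1/(4R)$, while $I_R(a)-I_R(r)=O(R^{-4})$ for bounded $r$. So $m\to k$ in $C^1$ on bounded subsets of $r\ge a$. The horizon, the ergosurface and, by \eqref{G}, the shadow converge to those of the Kerr metric of mass $k$. They depend continuously on $k$ for large $R$, and the Kerr half-height strictly increases with $k$. We can therefore choose $k(R)\to M_H$ so that the half-height is exactly $H$. The ergosurfaces then approach the upper bound.

Finally we remove the dependence on $a$ and $\theta_0$, and drop the assumption that the shadow is tall. For $4M\le H\le3\sqrt3M$, define $r_\gamma\in[2M,3M]$ and $Q_0$ by
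\begin{equation}
H^2=\frac{2r_\gamma^3}{r_\gamma-M},\qquad Q_0^2=\frac{r_\gamma(3M-r_\gamma)}{2}.
\end{equation}
These are the photon sphere and charge of the Reissner-Nordstr\"om black hole of mass $M$ and shadow radius $H$. With $z=a^2\cos^2\theta_0\le M^2$, inequality \eqref{height} gives
\begin{equation}
q(r_\gamma)\le Q_0^2+\frac{z}{H^2}\big(2r_\gamma^2+z-H^2\big)\le Q_0^2 .
\end{equation}
The last step uses $H^2-2r_\gamma^2=2Mr_\gamma^2/(r_\gamma-M)\ge8M^2$. Hence $q\le Q_0^2$ on $[r_+,2M]$. The radius $M+\sqrt{M^2-Q_0^2}$ then either lies inside the horizon or has $\Delta\le a^2$. So the largest root $r_{\rm eq}$ of $\Delta=a^2$, which is the outer equatorial limit of the ergoregion, obeys
\begin{equation}
M+\sqrt{M^2-Q_0^2}\ \le\ r_{\rm eq}\ \le\ 2M.\label{free}
\end{equation}
For $H>4M$, the lower bound is attained by any edge-on Kerr-Newman black hole of charge $Q_0$. Indeed, for $\theta_0=\pi/2$ the minimum in \eqref{Q} is at $r_\gamma$ and equals $Q_0^2$.

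\begin{result}\label{R5}
Let a black hole \eqref{ds} obey the DEC. If its shadow is tall, its horizon and ergosurface lie between those of the Kerr-Newman and Kerr black holes with the same shadow height, as in \eqref{bracket}. Neither bound can be improved in terms of $M$, $a$, $\theta_0$ and $H$. If $4M\le H\le3\sqrt3M$, then \eqref{free} holds for every spin and inclination.
\end{result}

For example, a half-height at most $10\%$ below $3\sqrt3M$ gives $Q_0^2<0.53M^2$, and so $1.68M<r_{\rm eq}\le2M$.

Result~\ref{R5} also gives linear control near Kerr. Let the superscript $K$ refer to the Kerr black hole with the same $M$, $a<M$ and $\theta_0$. Evaluating \eqref{Q} at $r_0^K$ gives $Q^2\le S(r_0^K)^2[H^{-2}-(H^K)^{-2}]$. So the shadow is tall when $H$ is near $H^K$, and \eqref{bracket} yields
\begin{equation}
0\le r_e^K(\theta)-r_e(\theta)\le\frac{Q^2}{\sqrt{M^2-a^2}}=O(H^K-H).\label{lip}
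\end{equation}

\section{Rotating Dymnikova black hole}
\label{dym}

We return to the metric of Ref.~\cite{GAM}, at fixed $M$ and $0<a<M$. It has
\begin{equation}
m=M(1-e^{-x}),\qquad x=r^3/b^3,\qquad \mu=6Mrxe^{-x},\qquad \frac{\mu'}{\mu}=\frac{4-3x}{r}.
\end{equation}
Since $\partial_b\Delta=\mu/b>0$, a horizon exists for $b$ in an interval $(0,b_c]$.

At any zero of $\Delta$ with $\Delta'\ge0$, Eq.~\eqref{mu} gives $\mu\le2mr$. This is $e^x\ge1+3x$, which forces $x>5/3$. Hence $\mu'<0$ and $\Delta''>2$ near and beyond such a zero. It follows that the horizon is simple for $b<b_c$, and that $\Delta'>0$ outside it. By \eqref{ec}, the WEC and SEC hold throughout the exterior, while the DEC fails at every point of it.

Increasing $b$ raises $\Delta$ and enlarges the exterior. By \eqref{G}, the shadow then shrinks strictly in every direction. The horizon and ergosurface both move inward, at the rate $\partial_br=-\mu/(b\Delta')$. The invariant volume of the ergoregion per unit Killing time is
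\begin{equation}
V=4\pi\int_0^1d(\cos\theta)\int_{r_+}^{r_e}\Sigma\,dr,
\end{equation}
and therefore
\begin{equation}
\frac{dV}{db}=\frac{4\pi}{b}\int_0^1\big[w(r_+)-w(r_e)\big]\,d(\cos\theta),\qquad w=\frac{\Sigma\mu}{\Delta'} .
\end{equation}
Using $\Delta''>2$ and $\Delta'<2r$, we find
\begin{equation}
\frac{\partial\ln w}{\partial r}=\frac{2r}{\Sigma}+\frac{4-3x}{r}-\frac{\Delta''}{\Delta'}<\frac{5-3x}{r}<0 .
\end{equation}
Thus $dV/db>0$.

We now compare the rates at which the two objects approach their Kerr limits as $b\to0$. Put $\delta_E=r_e^K(\theta)-r_e(\theta)$. Let $\delta_S$ be the largest difference in $\ell$ between the two shadow edges at equal $\psi$, so that $H^K-H\le\delta_S$. We have $\Delta=\Delta_M+2Mre^{-r^3/b^3}$, and $r_e^K$ is a simple root of \eqref{ergo} for Kerr. The mean value theorem then gives $b^3\ln\delta_E\to-(r_e^K)^3$.

For the shadow, evaluating $F(\cdot,-1)$ at $r_1^K$ gives $\delta_S\ge C\exp[-(r_1^K/b)^3]$ for some $C>0$. The Kerr maximizers in \eqref{G} are unique and at least $r_1^K>r_+^K$. By compactness, the maximizers for small $b$ are at least $r_1^K-o(1)$, uniformly in $u$. Evaluating both functions $F$ at these radii gives the matching upper bound. Hence $b^3\ln\delta_S\to-(r_1^K)^3$.

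\begin{result}\label{R6}
As $b$ increases in $(0,b_c)$, the shadow of the rotating Dymnikova black hole strictly shrinks, the ergosurface moves strictly inward, and the volume of the ergoregion strictly grows. Within this family, shadow and ergosphere therefore determine each other. As $b\to0$,
\begin{equation}
\delta_E=\delta_S^{\,\gamma+o(1)},\qquad \gamma=\big(r_e^K(\theta)/r_1^K\big)^3 .
\end{equation}
\end{result}

The growth of the ergoregion agrees with Ref.~\cite{GAM}. The shadow, however, lies strictly inside the Kerr shadow, and so is not larger as reported there. The exponent $\gamma$ is less than one exactly on the polar cap of Kerr, and tends to $8/27$ for slow rotation. So \eqref{lip} fails without the DEC, even for a smooth mass function obeying the WEC and SEC in the exterior.

\section{Concluding remarks}
\label{concl}

For an arbitrary mass function, the correspondence between ergosphere and shadow is the Legendre pair \eqref{dual} and \eqref{inverse}. It holds exactly where the ergosurface meets the visible photon shell, and it can cover the whole ergosurface only for an extremal black hole. On the remaining polar cap, the weak and strong energy conditions allow an ergosphere far smaller than that of Kerr behind an exactly Kerr shadow. The dominant energy condition excludes this. For tall shadows it confines the ergosurface to an explicit range, every value of which occurs.

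These results concern the class \eqref{ds}, with light following the null geodesics of the metric. Results~\ref{R1}, \ref{R3} and \ref{R4} take the spin, the inclination and the sky position of the black hole as known, while \eqref{free} needs only the mass and the shadow height. For shadows that are not tall, the inequalities $\Delta_{\rm out}\le\Delta\le\Delta_{\rm in}$ still hold under the DEC, but we have not determined the exact inner limit of the ergosurface.

\begin{thebibliography}{99}

\bibitem{Penrose} R.~Penrose, Phys.\ Rev.\ Lett.\ {\bf 14}, 57 (1965).

\bibitem{Bardeen68} J.~M.~Bardeen, in {\it Proceedings of GR5} (Tbilisi, 1968).

\bibitem{Dymnikova} I.~Dymnikova, Gen.\ Relativ.\ Gravit.\ {\bf 24}, 235 (1992).

\bibitem{Hayward} S.~A.~Hayward, Phys.\ Rev.\ Lett.\ {\bf 96}, 031103 (2006).

\bibitem{GG} M.~G\"urses and F.~G\"ursey, J.\ Math.\ Phys.\ {\bf 16}, 2385 (1975).

\bibitem{BambiModesto} C.~Bambi and L.~Modesto, Phys.\ Lett.\ B {\bf 721}, 329 (2013).

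\bibitem{NevesSaa} J.~C.~S.~Neves and A.~Saa, Phys.\ Lett.\ B {\bf 734}, 44 (2014).

\bibitem{Ghosh15} S.~G.~Ghosh, Eur.\ Phys.\ J.\ C {\bf 75}, 532 (2015).

\bibitem{Maeda} H.~Maeda, ``Quest for realistic non-singular black-hole geometries: Regular-center type,'' arXiv:2107.04791.

\bibitem{PenroseFloyd} R.~Penrose and R.~M.~Floyd, Nature Phys.\ Sci.\ {\bf 229}, 177 (1971).

\bibitem{EHT} K.~Akiyama {\it et al.} (Event Horizon Telescope Collaboration), Astrophys.\ J.\ Lett.\ {\bf 875}, L1 (2019).

\bibitem{GAM} S.~G.~Ghosh, M.~Amir and S.~D.~Maharaj, ``Ergosphere and shadow of a rotating regular black hole,'' arXiv:2006.07570.

\bibitem{Tsukamoto} N.~Tsukamoto, Phys.\ Rev.\ D {\bf 97}, 064021 (2018), arXiv:1708.07427.

\bibitem{Shaikh} R.~Shaikh, Phys.\ Rev.\ D {\bf 100}, 024028 (2019), arXiv:1904.08322.

\bibitem{PS} D.~Pugliese and Z.~Stuchl\'ik, ``Constraining photon trajectories in black hole shadows,'' arXiv:2405.13834.

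\bibitem{WM} G.~N.~Wong and A.~Mummery, ``Conic tilings of black hole images by radial closest approach,'' arXiv:2611.14625.

\bibitem{CHR} P.~V.~P.~Cunha, C.~A.~R.~Herdeiro and M.~J.~Rodriguez, ``Does the black hole shadow probe the event horizon geometry?,'' arXiv:1802.02675.

\bibitem{Lima} H.~C.~D.~Lima Junior, L.~C.~B.~Crispino, P.~V.~P.~Cunha and C.~A.~R.~Herdeiro, ``Can different black holes cast the same shadow?,'' arXiv:2102.07034.

\bibitem{YangLu} R.-Q.~Yang and H.~L\"u, Eur.\ Phys.\ J.\ C {\bf 80}, 949 (2020), arXiv:2001.00027.

\bibitem{Hod26} S.~Hod, ``Lower bound on the radii of black-hole shadows,'' arXiv:2603.03421.

\bibitem{Vertogradov} V.~Vertogradov, ``Universal bounds on horizons, photon spheres, and shadows: The role of energy conditions in spherically symmetric black holes,'' arXiv:2603.01937.

\bibitem{Walia} R.~Kumar Walia, B.~Georgiev and C.-k.~Chan, ``Universal bounds on black hole observables imposed by energy conditions,'' arXiv:2607.11840.

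\bibitem{FengLu} X.-H.~Feng and H.~L\"u, ``On the size of rotating black holes,'' arXiv:1911.12368.

\bibitem{NQS} D.~N\'u\~nez, H.~Quevedo and D.~Sudarsky, Phys.\ Rev.\ Lett.\ {\bf 76}, 571 (1996).

\bibitem{Hod11} S.~Hod, Phys.\ Rev.\ D {\bf 84}, 124030 (2011).

\bibitem{Carter} B.~Carter, Phys.\ Rev.\ {\bf 174}, 1559 (1968).

\bibitem{Bardeen73} J.~M.~Bardeen, in {\it Black Holes}, edited by C.~DeWitt and B.~S.~DeWitt (Gordon and Breach, New York, 1973), p.~215.

\end{thebibliography}

\end{document}
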